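# Optimal fixed-length correctors for biased random bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A corrector of order $t$ maps $n$ independent bits with a common, unknown bias $\varepsilon$ to $m$ bits whose distribution differs from the uniform one by $O(\varepsilon^{t+1})$. We determine the largest possible output length, for all $n$ and $t$, up to an absolute additive constant. It is given by the sphere-packing bound for binary codes of length $n$ and distance $t+1$. When $n$ is large and $t/n$ is bounded away from $1$, the bound is attained within one bit. In particular, the optimal rate at order $\tau n$ is $1-H(\tau/2)$, which exceeds the rate of every linear corrector for all $0<\tau<1$. The correctors we construct can be evaluated in polynomial time.

## I. Introduction

The problem of removing the bias from a sequence of independent coin tosses goes back to von Neumann [1]. His procedure and its refinements [2], [3] produce exactly uniform bits, but the number of bits produced is random. In a hardware generator, one often needs a fixed number $m$ of output bits for every $n$ input bits. Exact uniformity for all biases is then impossible, and a natural goal is to make the error vanish to the highest possible order in the bias $\varepsilon$. A function whose output probabilities all equal $2^{-m}+O(\varepsilon^{t+1})$ is called an *$(n,m,t)$-corrector*. We denote by $m(n,t)$ the largest $m$ for which one exists.

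The problem was introduced by Dichtl [4], who solved the case $n=16$, $m=8$, where the best order is $5$ and requires a nonlinear function. Suzuki and Iwata [5] gave bounds for general lengths, and found the exact optimum for many pairs with $n\le16$. Lacharme [6], [7] showed that the generator matrix of a linear code of distance $t+1$ gives a corrector of order $t$, as does any $t$-resilient function. Zhang [8] constructed nonlinear correctors whose order exceeds their resiliency. Linear correctors have since been analyzed in detail [9], [10]. The growth of $m(n,t)$, however, has remained open. For $t\sim\tau n$, the best rate $m/n$ known to us from earlier work is the Gilbert–Varshamov rate, which is $1-H(\tau)$ for $\tau<1/2$ and zero otherwise. Here $H$ is the binary entropy function, and $\log$ denotes the base $2$ logarithm.

To describe our results, let $V(n,s)=\sum_{j\le s}\binom nj$, and define

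$$R(n,2s)=V(n,s),\qquad R(n,2s+1)=2V(n-1,s),\qquad \bar m(n,t)=\lfloor n-\log R(n,t)\rfloor .$$

In Section III we note that Rao's argument [11] gives $m(n,t)\le\bar m(n,t)$. We then present a rounding procedure that comes within $O(\log(n/t))$ bits of this bound. In Section IV we improve the starting point of the procedure, and prove that

$$\bar m(n,t)-O(1)\le m(n,t)\le\bar m(n,t)\qquad\text{for all }0\le t<n .$$

For large $n$, the gap is at most one bit if $t/n$ is bounded away from $1$. If $t=o(n)$, there is no gap unless $\log R(n,t)$ is within $o(1)$ of an integer. Thus, the optimal rate is $1-H(\tau/2)$. At rate $1/2$, for example, the optimal order is about $0.220n$. The Gilbert–Varshamov bound gives $0.110n$, and no resilient function can asymptotically exceed $0.188n$.

As observed in [4], the order of a corrector depends only on how many words of each Hamming weight are sent to each output. These numbers must satisfy $t+1$ moment conditions for each output. The conditions for a single output, with real unknowns, form the moment problem studied in [12], [13] for $t$-wise independent bits. We must solve exponentially many such problems at once, in nonnegative integers, while using every input word exactly once. We round one weight at a time, from the extreme weights toward the center, and pass each rounding error inward without disturbing the moments. This resembles Babai's nearest plane algorithm [14]. The main work is to show that the accumulated error is small.

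In the computer science literature, the closest notion is that of a resilient function [15]. It is exactly what our definition becomes if each input bit is allowed its own bias, and it is subject to the linear programming bounds of coding theory [16], [17], [18]. Our results show that a common bias makes a substantial difference. They concern the order of vanishing at $\varepsilon=0$, and we do not optimize the error for a given nonzero bias.

## II. Definitions and preliminaries

### A. Basic objects

The Hamming weight of a word $x$ is denoted $|x|$. We write $b_k(v)=2^{-k}\binom kv$ and $b=b_n$, and we let $W$ be a random variable with distribution $b$. A distribution $\mu$ on $\{0,\dots,n\}$ is *$t$-binomial* if $\sum_v\mu(v)P(v)=\mathbf E P(W)$ for every polynomial $P$ of degree at most $t$. We will use the standard bounds $(k/s)^s\le V(k,s)\le(ek/s)^s$, valid for $1\le s\le k$, and the following fact.

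**Fact 1.** *Let $k>2s$, and draw $j\in\{0,\dots,s\}$ with probability $\binom kj/V(k,s)$. Then*

$$\mathbf E[k-2j]=\frac{(k-s)\binom ks}{V(k,s)}\le k-2s-1+\sqrt k . \tag{1}$$

*Moreover, $V(k-1,s)\le(1-s/(2k))\,V(k,s)$.*

*Proof.* Let $r=k-2s-1$. Induction on $s$ gives

$$\sum_{j\le s}(k-2j)\tbinom kj=(k-s)\tbinom ks,\qquad \sum_{j\le s}\big((k-2j)^2-k\big)\tbinom kj=r(k-s)\tbinom ks .$$

Hence, the mean $x$ in (1) satisfies $x^2\le k+rx$, so that $x\le r+\sqrt k$. For the last claim, count the words of weight at most $s$ that end in $0$, to obtain $V(k-1,s)=(1-\mathbf Ej/k)V(k,s)$. We have $\mathbf Ej\ge s/2$, since $\binom kj$ increases on $0\le j\le s$. ∎

### B. Krawtchouk polynomials

The Krawtchouk polynomial $K_j(v)$ is the coefficient of $z^j$ in $(1-z)^v(1+z)^{n-v}$. Equivalently, $K_j(|x|)=\sum_{|S|=j}(-1)^{\sum_{i\in S}x_i}$. We recall some of its properties [19]. The polynomial $K_j$ has degree $j$, and the polynomials $p_j=K_j/\binom nj^{1/2}$ are orthonormal with respect to $b$. They satisfy

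$$(n-2v)p_j(v)=\alpha_{j+1}p_{j+1}(v)+\alpha_jp_{j-1}(v),\qquad \alpha_j=\sqrt{j(n+1-j)} . \tag{2}$$

Let $\Phi_s(v)=\sum_{j\le s}p_j(v)^2$. Then $\Phi_s(0)=V(n,s)$, and for $v\in\{0,\dots,n\}$ we have $\Phi_n(v)=1/b(v)$ and $p_{n-j}(v)^2=p_j(v)^2$. The next fact is classical.

**Fact 2.** *If $\mu$ is $2s$-binomial, then $\mu(v)\le1/\Phi_s(v)$ for every $v$.*

*Proof.* Let $Q(x)=\sum_{j\le s}p_j(v)p_j(x)$. Then $\mu(v)\Phi_s(v)^2\le\sum_u\mu(u)Q(u)^2=\mathbf EQ(W)^2=\Phi_s(v)$. ∎

## III. Correctors of arbitrary order

### A. Formal definition

Let $0\le t<n$ and $0\le m\le n$, and write $M=2^m$ and $N=2^{n-m}$. Let $X$ consist of $n$ independent bits, each equal to $1$ with probability $(1-\varepsilon)/2$. A function $f:\{0,1\}^n\to\{0,\dots,M-1\}$ is an *$(n,m,t)$-corrector* if, for every $y$, the polynomial $\Pr(f(X)=y)-1/M$ is divisible by $\varepsilon^{t+1}$. Discarding an output bit preserves the order, so correctors exist for all $m\le m(n,t)$.

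### B. Necessary and sufficient condition

The *profile* of $f$ is the $M\times(n+1)$ array in which $a_y(v)$ is the number of words $x$ with $f(x)=y$ and $|x|=v$. We call a real array of this shape *admissible* if column $v$ sums to $\binom nv$ for every $v$, and every row satisfies

$$\sum_va_y(v)P(v)=N\,\mathbf EP(W)\qquad\text{whenever }\deg P\le t. \tag{3}$$

**Lemma 1.** *An $(n,m,t)$-corrector exists if and only if there is an admissible array of nonnegative integers. Every function with such a profile is a corrector.*

*Proof.* Profiles are precisely the nonnegative integer arrays with column sums $\binom nv$. For the profile of $f$,

$$\Pr(f(X)=y)=2^{-n}\sum_j\varepsilon^j\sum_va_y(v)K_j(v).$$

Since $K_0=1$ and $\mathbf EK_j(W)=0$ for $j\ge1$, the function $f$ is a corrector if and only if (3) holds for $P=K_0,\dots,K_t$. These polynomials span all polynomials of degree at most $t$. ∎

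**Theorem 1.** *For all $0\le t<n$, we have $m(n,t)\le\bar m(n,t)$.*

*Proof.* Let $y=f(0^n)$. The distribution $\mu=a_y/N$ is $t$-binomial, and $\mu(0)=1/N$. If $t=2s$, Fact 2 gives $N\ge V(n,s)$. If $t=2s+1$, then $2(n-v)\mu(v)/n$ is $2s$-binomial for length $n-1$, because $2(n-v)b_n(v)/n=b_{n-1}(v)$. Its mass at $0$ is $2/N$, so $N\ge2V(n-1,s)$. ∎

**Example 1.** We have $R(16,5)=242$ and $R(16,6)=697$, which confirms that Dichtl's order $5$ is the best possible for $n=16$, $m=8$. The bound is not always attained. Indeed, $R(90,4)=2^{12}$. Equality in the proof of Fact 2 would force the weight of every nonzero word in $f^{-1}(f(0^n))$ to be a zero of $K_0+K_1+K_2=((91-2v)^2-89)/2$. This polynomial has no integer zeros, so $m(90,4)<\bar m(90,4)=78$.

Since $\bar m(n,2s+1)=\bar m(n-1,2s)$, the next lemma reduces the construction problem to even orders. It uses the pairing of a word with its complement, as in [4].

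**Lemma 2.** *If $2s+1<n$, then $m(n,2s+1)\ge m(n-1,2s)$.*

*Proof.* Let $f$ be an $(n-1,m,2s)$-corrector, and let $\varphi(\varepsilon)$ be the probability of a given output. For $f'(x)=f(x_1\oplus x_n,\dots,x_{n-1}\oplus x_n)$, that output has probability $\frac{1+\varepsilon}2\varphi(\varepsilon)+\frac{1-\varepsilon}2\varphi(-\varepsilon)$. This polynomial is even and equals $1/M+O(\varepsilon^{2s+1})$, so it equals $1/M+O(\varepsilon^{2s+2})$. ∎

Orders $0$ and $2$ are settled by the identity map and by shortened Hamming codes, which attain $\bar m(n,t)$. From now on, unless stated otherwise,

$$t=2s<n,\qquad s\ge1,\qquad \sigma=s/n,\qquad V=V(n,s),\qquad N\ge V .$$

Since $V\ge V(2s+1,s)=2^t$, the power of two $N$ is divisible by $2^t$.

### C. A rounding procedure

The following lemma lets us change an extreme entry of a row, and restore (3) by small changes in the entries closer to the center. It is proved in Appendix A.

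**Lemma 3.** *For every $k>t$ there are rational numbers $c(0),\dots,c(k)$, computable in time polynomial in $k$, such that $c(0)=1$, $\sum_vc(v)P(v)=0$ whenever $\deg P\le t$, and*

$$|c(v)|\le64\,(k/s)^{1/4}\,V(k,s)\,b_k(v),\qquad1\le v\le k .$$

**Remark 1.** Lemma 3 amounts to approximating the OR of $k$ bits by a polynomial of degree $k-t-1$. The best error in that problem is known up to a constant factor in the exponent [20], [21], and a lower bound in terms of a binomial tail is given in [22]. We need an upper bound that matches this tail much more closely.

For $t\le k\le n$, let $I_k=\{l,\dots,l+k\}$, where $l=\lceil(n-k)/2\rceil$. For $k>t$, the interval $I_{k-1}$ is obtained from $I_k$ by removing one endpoint, which we denote $v_k$. The sequence $v_n,v_{n-1},\dots$ is $0,n,1,n-1,\dots$. We have $|n-2v_k|\ge k$, and $|n-2v|\le t+1$ on $I_t$.

We translate the vector of Lemma 3 to $I_k$, reflecting it if $v_k$ is the right endpoint, and extend it by zeros. The resulting vector $c_k$ annihilates polynomials of degree at most $t$, and $c_k(v_k)=1$. To bound its other entries, note that

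$$\frac{b_k(i)}{b_{k+2}(i+1)}=\frac{4(i+1)(k+1-i)}{(k+1)(k+2)}\le\frac{k+2}{k+1}\le\sqrt{\frac{k+2}k}.$$

Iterating, and using $b_{n-1}(i)\le2b_n(i+1)$ if $n-k$ is odd, we obtain $b_k(v-l)\le2\sqrt{n/k}\,b(v)$. Therefore,

$$|c_k(v)|\le\kappa_kb(v)\quad(v\in I_{k-1}),\qquad \kappa_k=128\Big(\frac{n^2}{sk}\Big)^{1/4}V(k,s). \tag{4}$$

By Fact 1, $\kappa_k\le128\,\sigma^{-1/2}(1-\sigma/2)^{n-k}V$. Hence, for every integer $\ell\le n$,

$$\max_k\kappa_k\le128\,\sigma^{-1/2}V,\qquad \sum_{t<k\le\ell}\kappa_k\le256\,\sigma^{-3/2}(1-\sigma/2)^{n-\ell}V. \tag{5}$$

Given an integer $\ell$ with $t<\ell\le n$, we call $T=\{v\in\{0,\dots,n\}:|n-2v|>\ell\}$ the set of *tail* weights. In the procedure below, the final values in the tail columns are prescribed in advance.

---

**Procedure 1.**

*Input:* An admissible array $a$, a tail set $T$, and nonnegative integers $z_y(v)$, $v\in T$, with $\sum_yz_y(v)=\binom nv$.

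For $k=n,n-1,\dots,t+1$, let $v=v_k$ and do:

1. If $v\in T$, let $a'_y=z_y(v)$ for every $y$.
2. If $v\notin T$, let $d=\binom nv-\sum_y\lfloor a_y(v)\rfloor$. Let $a'_y=\lfloor a_y(v)\rfloor+1$ for $y<d$, and $a'_y=\lfloor a_y(v)\rfloor$ for $y\ge d$.
3. For every $y$, let $e_{y,k}=a'_y-a_y(v)$, and add $e_{y,k}c_k$ to row $y$.

*Output:* The array $a$.

---

**Lemma 4.** *Suppose that, for some $0<\eta\le1$, the input satisfies*

$$a_y(v)\ge\eta Nb(v)\quad(v\notin T),\qquad |a_y(v)-z_y(v)|\le Nb(v)\quad(v\in T), \tag{6}$$

*and that*

$$2Nb(T)\max_k\kappa_k+\sum_{t<k\le\ell}\kappa_k\le\eta N. \tag{7}$$

*Then Procedure 1 outputs an admissible array of nonnegative integers.*

*Proof.* If the array is admissible at the start of iteration $k$, then $0\le d<M$ in Step 2, and in either case $\sum_ye_{y,k}=0$. Thus, Step 3 preserves the column sums, and it preserves (3) by the choice of $c_k$. Iteration $k$ makes column $v_k$ integral, and later iterations do not change that column.

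Fix a row $y$. We show by induction that the sum of $|e_{y,k}|\kappa_k$ over the completed iterations is at most $\eta N$. Assume this at the start of iteration $k$. By (4), each entry in a column $v\in I_k$ has moved by at most $\eta Nb(v)$. If $v_k\in T$, then (6) gives $|e_{y,k}|\le2Nb(v_k)$. If $v_k\notin T$, then $|e_{y,k}|\le1$ and $k\le\ell$. In this case (6) also gives $a_y(v_k)\ge0$, so $a'_y\ge0$. The weights $v_k$ are distinct, so (7) completes the induction.

At the end, the entries outside $I_t$ are nonnegative integers. Since $I_t\cap T=\emptyset$, the entries in $I_t$ are nonnegative as well.

To see that they are integers, fix $u\in I_t$. Let $P$ be the polynomial of degree $t$ that equals $1$ at $u$ and vanishes on the rest of $I_t$. It takes integer values at $t+1$ consecutive integers, so it is an integer combination of the polynomials $\binom xj$, $j\le t$. Since $N\,\mathbf E\binom Wj=N2^{-j}\binom nj$ is an integer, so is $N\,\mathbf EP(W)$. By (3),

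$$a_y(u)=N\,\mathbf EP(W)-\sum_{v\notin I_t}a_y(v)P(v)$$

is an integer. ∎

**Theorem 2.** *An $(n,m,2s)$-corrector exists whenever $2^{n-m}\ge256\,\sigma^{-3/2}V(n,s)$.*

*Proof.* Take $\ell=n$, so that $T$ is empty, and let $\eta=1$ and $a_y=Nb$ for every $y$. Condition (7) follows from (5). Now apply Lemmas 4 and 1. ∎

### D. Implementation

Although the array has $2^m$ rows, it need not be stored explicitly. Suppose that the input consists of $O(n)$ blocks of identical consecutive rows, with rational entries of polynomial length. Each iteration splits at most one block, and multiplies a common denominator of the entries by that of $c_k$. Procedure 1 therefore runs in time polynomial in $n$, and its output has $O(n)$ blocks.

To evaluate the corrector on a word $x$ of weight $v$, compute the index $i$ of $x$ among the words of that weight [23]. Then output the unique $y$ with $\sum_{y'<y}a_{y'}(v)\le i<\sum_{y'\le y}a_{y'}(v)$. This takes polynomial time as well.

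## IV. Correctors within one bit of the bound

### A. Rows containing a word of extreme weight

The proof of Theorem 1 shows that the obstruction comes from the few rows containing a word of extreme weight. We now prepare these rows before rounding.

Let $K'_j$ denote the Krawtchouk polynomials for length $n+1$. Let $B_j=\binom{n+1}j$ and $\theta_j=1-2j/(n+1)$, and note that $\theta_j\ge1-2\sigma>0$ for $j\le s$. Define

$$G(i)=\sum_{j\le s}\frac{K'_j(i)^2}{B_j\theta_j},\qquad0\le i\le n+1 .$$

Then $G(i)=G(n+1-i)$.

**Lemma 5.** *Let $q\ge1$ be an integer with $s+q-1\le n/2$, and let $\xi\equiv n\pmod2$ satisfy*

$$2\alpha_{s+q-1}(1-2\sigma)^{-1/(2q)}\le\xi\le n. \tag{8}$$

*Let $J=\{v:|n-2v|\le\xi\}$ and $w\in\{0,\dots,n\}\setminus J$. If $0\le\lambda\le(G(w)G(w+1))^{-1/2}$, then there is a $t$-binomial distribution $\mu_w$, supported on $J\cup\{w\}$, with $\mu_w(w)=\lambda$.*

The proof is given in Appendix B. It starts from linear programming duality and Prékopa's description of the extremal polynomials [24], as does [13]. The bounds of [13] lose a factor that is unbounded in $t$, and do not provide the control of the support that we need.

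The prepared rows must also leave enough words of each weight for the other rows. This will follow from Fact 2 and the next lemma, which is proved in Appendix C.

**Lemma 6.** *Let $n\to\infty$ with $s/n\to\sigma^*\in(0,1/2)$, and let $\xi\le2\alpha_s+o(n)$. Then $b(v)\Phi_s(v)\ge e^{-o(n)}$, uniformly over $|n-2v|\le\xi$.*

**Lemma 7.** *Let $0<\eta\le1/2$, $\Lambda\ge1$, and $\pi=Nb(T)$. Suppose that for each $w\in T$ there is a $t$-binomial distribution $\mu_w$ that vanishes on $T\setminus\{w\}$ and satisfies*

$$\mu_w(w)=\frac1{(1-\eta)N},\qquad \mu_w(v)\le\Lambda b(v)\quad(v\notin T).$$

*If $\pi\Lambda\le1/2$ and (7) holds, then an $(n,m,t)$-corrector exists.*

*Proof.* There are $2^nb(T)=\pi M$ words with weights in $T$. Assign a separate row to each of them, and call these rows *special*. For a row assigned to a word of weight $w$, set

$$a_y=(1-\eta)N\mu_w+\eta Nb ,$$

and let $z_y$ be the indicator of $w$. This row satisfies (3) and (6).

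For each of the other $(1-\pi)M$ rows, set $z_y=0$ and

$$a_y=\frac1{(1-\pi)M}\Big(2^nb-\sum_{y'\text{ special}}a_{y'}\Big).$$

The resulting array is admissible. In a column $v\in T$, these rows have the entry $-\eta\pi Nb(v)/(1-\pi)$, whose absolute value is at most $Nb(v)$. In a column $v\notin T$, the special rows sum to at most $\pi MN\Lambda b(v)\le2^nb(v)/2$, so each other row has an entry of at least $Nb(v)/2$. Thus, (6) holds for all rows, and Lemmas 4 and 1 apply. ∎

### B. Tight bounds

**Theorem 3.** *Fix $\gamma,\delta\in(0,1)$. For all sufficiently large $n$ and all $0\le s\le(1/2-\gamma)n$, an $(n,m,2s)$-corrector exists whenever*

$$2^{n-m}\ge(1+\delta)\,\frac{V(n,s)}{1-s/n}. \tag{9}$$

*Proof.* The cases $s\le1$ have already been settled, and we may take $\delta$ rational. If the theorem is false, it fails along a sequence with $n\to\infty$, $s\ge2$, and $\sigma\to\sigma^*<1/2$. We may assume that $N$ is the least power of two satisfying (9), so that $N\le8V$. We show that Lemma 7 applies for all large $n$ in the sequence.

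Let $\eta=\delta/3$, $\lambda=1/((1-\eta)N)$, and $V'=V(n+1,s)$. Since $\binom{n+1}j\le\binom nj/(1-\sigma)$ for $j\le s$, inequality (9) gives $1/\lambda\ge(1+\delta/3)V'$.

We will choose $q$ and $\ell$, and let $\xi$ be the least value allowed by (8). In both cases below, $t<\xi\le\ell\le n$ for large $n$. It then suffices to verify that

$$\max_{w\in T}\sqrt{G(w)G(w+1)}\le(1+o(1))V',\qquad \pi\Lambda=o(\sqrt\sigma),\qquad \sum_{t<k\le\ell}\kappa_k=o(V), \tag{10}$$

where $\Lambda\ge1$ bounds $\mu(v)/b(v)$ for all $v\in J$ and all $t$-binomial $\mu$. Indeed, the first estimate allows us to obtain the distributions $\mu_w$ from Lemma 5. The other two, together with (5), give $\pi\Lambda\le1/2$ and (7).

We also note that $|K'_j(i)|\le B_j$, and hence

$$G(i)\le V'/(1-2\sigma)\qquad\text{for all }i. \tag{11}$$

*Case 1: $\sigma^*=0$.* Let $L=\ln(1/\sigma)$, which tends to infinity. Take $q=1$ and $\ell=\lceil L\sqrt{ns}\,\rceil$. For large $n$ we have $\xi\le3\sqrt{ns}$. The first estimate in (10) follows from (11).

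The standard bound $b(v)\ge e^{-(n-2v)^2/n}/(n+1)$, together with $n+1\le2se^L\le e^{s+L}$, shows that we can take $\Lambda=e^{10s+L}$. By Hoeffding's inequality, $b(T)\le2e^{-sL^2/2}$. Since $N\le8e^{s(1+L)}$, we obtain

$$\pi\Lambda\le16\,e^{s(11+2L-L^2/2)}\le\sigma$$

for large $n$. This proves the second estimate.

For the third, use $V(k,s)\le(ek/n)^sV$ in (4), and write $\omega=\ell/n\sim L\sqrt\sigma$. The resulting bound on $\kappa_k$ increases with $k$, so

$$\sum_{t<k\le\ell}\kappa_k\le128\,\sigma^{-5/4}\omega^{3/4}\,s(e\omega)^s\,V .$$

As $s\ge2$ and eventually $e\omega\le1/2$, we have $s(e\omega)^s\le2(e\omega)^2$. The sum is therefore $O(\sigma^{1/8}L^{11/4})V=o(V)$.

*Case 2: $\sigma^*>0$.* Take $q=\lceil\sqrt n\,\rceil$, $w_0=\lceil n^{1/3}\rceil$, and $\ell=n-2w_0$. Then

$$\xi=2\alpha_s+o(n)=\big(2\sqrt{\sigma^*(1-\sigma^*)}+o(1)\big)n ,$$

and $T$ consists of the weights below $w_0$ and those above $n-w_0$. The third estimate in (10) follows from (5).

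By Fact 2 and Lemma 6, we can take $\Lambda=e^{o(n)}$. There are $e^{o(n)}$ words with weights in $T$, and $V\le2^{nH(\sigma)}$, so $\pi=e^{-\Omega(n)}$. This proves the second estimate.

It remains to prove the first. Fix a word of length $n+1$ and weight $j$. The ratio $K'_j(i)/B_j$ is the expectation of $(-1)$ raised to the sum of $i$ of its bits, drawn without replacement. With replacement, the expectation would be $\theta_j^i$. Bounding the probability of a repeated position gives

$$|K'_j(i)/B_j-\theta_j^i|\le i^2/(n+1).$$

Thus, $|K'_j(i)|\le B_j(\theta_j+o(1))$, uniformly for $1\le i\le w_0$ and $j\le s$. For these $i$, Fact 1 with $k=n+1$ yields

$$G(i)\le\sum_{j\le s}B_j\theta_j+o(V')\le(1-2\sigma+o(1))V'. \tag{12}$$

For $0\le w<w_0$, apply (11) to $G(w)$ and (12) to $G(w+1)$. The weights above $n-w_0$ follow by the symmetry of $G$. ∎

The distributions $\mu_w$ can be found by linear programming with rational data, and the array in Lemma 7 has at most $n+2$ blocks. By Section III-D, the correctors of Theorem 3 can also be constructed and evaluated in polynomial time. We can now characterize $m(n,t)$ for both parities of $t$.

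**Theorem 4.** *The following statements hold for $0\le t<n$, and the lower bounds are attained by correctors computable in time polynomial in $n$.*

1. *There is an absolute constant $C$ such that $\bar m(n,t)-C\le m(n,t)\le\bar m(n,t)$. For all sufficiently large $n$, one can take $C=10$.*
2. *For every $\gamma>0$, all sufficiently large $n$, and all $t\le(1-\gamma)n$,*
$$m(n,t)\in\{\bar m(n,t)-1,\ \bar m(n,t)\}.$$
3. *If $t=o(n)$, then $m(n,t)\ge\lfloor n-\log R(n,t)-o(1)\rfloor$.*

*Proof.* The upper bounds are Theorem 1. By Lemma 2, it suffices to prove the lower bounds for $t=2s$.

For Part 2, we may assume $\gamma<1$. Then $1/(1-\sigma)\le2/(1+\gamma)$, so (9) with $\delta=\gamma$ holds whenever $N\ge2V$. Part 3 follows from Theorem 3, since $\sigma\to0$ and $\delta$ is arbitrary.

For Part 1 with large $n$, use Part 2 if $\sigma\le2/5$. Otherwise, use Theorem 2, noting that $256\,(5/2)^{3/2}<2^{10}$. The finitely many remaining values of $n$ only affect the constant. ∎

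The usual estimates of binomial tails, including the central limit theorem, give the following consequences.

**Corollary 1.** *If $t/n\to\tau\in[0,1]$, then $m(n,t)/n\to1-H(\tau/2)$. For each fixed $m\ge2$, the largest order of a corrector with $n$ input bits and $m$ output bits is $n-\Theta(\sqrt n)$.*

**Remark 2.** By the Elias–Bassalygo and Plotkin bounds [19], the rate of linear correctors is strictly below $1-H(\tau/2)$ for every $0<\tau<1$. A $t$-resilient function satisfies $t+1\le2^{m-1}n/(2^m-1)$ [16], [17]. It therefore has $t<2n/3$ as soon as $m\ge2$, and bounded output length when $\tau>1/2$. For $\tau\le1/2$, its asymptotic rate is at most $H(1/2-\sqrt{\tau(1-\tau)})$ [17], [18], which gives the figure $0.188n$ in Section I.

**Remark 3.** We do not know whether the one-bit gap in Theorem 4 also holds as $t/n\to1$, nor which of the two values in Part 2 occurs in general. We have made no attempt to optimize the constants, or the lengths from which the asymptotic statements apply.

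## Appendix A: Proof of Lemma 3

Let $r=k-t-1$. Suppose that $h$ is a rational polynomial of degree at most $r$, with $h(k+1)\ne0$, and set

$$c(v)=(-1)^v\binom kv\frac{h(k+1-2v)}{h(k+1)} .$$

Then $c(0)=1$. Also, $c$ annihilates polynomials of degree at most $t$, since the $k$th difference of a polynomial of degree less than $k$ vanishes. It suffices to find $h$ such that

$$2^k\,\frac{|h(x)|}{|h(k+1)|}\le64\,(k/s)^{1/4}V(k,s)\qquad\text{for }x\in\mathcal X=\{k-1,k-3,\dots,1-k\}. \tag{13}$$

If $r=0$, then $2^k=2V(k,s)$ and we take $h=1$. Assume $r\ge1$. Define polynomials $u_j(x)$ by $u_0=0$, $u_1=1$, and

$$(k+j+1)u_{j+1}=2x\,u_j-(k-j+1)u_{j-1},\qquad1\le j\le k. \tag{14}$$

Then $u_j$ has degree $j-1$, and we take

$$h=x\,u_r-(k-r+1)u_{r-1}.$$

This polynomial is clearly computable in polynomial time.

*Upper bound on $\mathcal X$.* Fix $x\in\mathcal X$. We first show that $u_{k+1}(x)=0$. Let

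$$F(z)=(1+z)^{k+x}(1-z)^{k-x}=\sum_if_iz^i.$$

Since $k-x$ is odd, $f_{2k-i}=-f_i$, and so $f_k=0$. The identity $(1-z^2)F'=(2x-2kz)F$ shows that the sequence $f_{k+j}$ satisfies (14). Hence, $f_{k+j}=f_{k+1}u_j(x)$. Since $f_{2k}\ne0$ and $f_{2k+1}=0$, the claim follows.

For $0\le j\le k$, let

$$\beta_j=\binom{2k}{k+j},\qquad A_j=\sqrt{(k-j)(k+j+1)},\qquad q_j=u_j(x)\sqrt{\beta_1/\beta_j},$$

and let $q_{k+1}=0$. The numbers $A_j$ decrease to $A_k=0$, and (14) becomes

$$2xq_j=A_jq_{j+1}+A_{j-1}q_{j-1},\qquad1\le j\le k. \tag{15}$$

Let $h_j=A_jq_{j+1}-xq_j$. Then $h_0=A_0$ and $h_{j+1}=xq_{j+1}-A_jq_j$. In particular, $h(x)=h_r\sqrt{\beta_r/\beta_1}$. Expanding both sides shows that

$$h_j^2+(A_j^2-x^2)q_j^2=h_{j+1}^2+(A_j^2-x^2)q_{j+1}^2 .$$

Summing over $0\le j<r$, we obtain an identity of the kind used for Turán determinants in [25], [26]:

$$h_r^2=A_0^2-\sum_{j=1}^r(A_{j-1}^2-A_j^2)q_j^2+(x^2-A_r^2)q_r^2. \tag{16}$$

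We claim that $|h_r|\le A_0$. This is immediate if $|x|\le A_r$. Otherwise, let $i$ be the least index with $A_i<|x|$. Since $|x|<A_0$, we have $1\le i\le r$. If $i<j\le k$ and $|q_{j+1}|\le|q_j|$, then (15) gives

$$A_{j-1}|q_{j-1}|\ge(2|x|-A_j)|q_j|\ge A_{j-1}|q_j| .$$

By downward induction from $q_{k+1}=0$, it follows that $|q_i|\ge|q_{i+1}|\ge\dots\ge|q_k|$. Therefore,

$$(x^2-A_r^2)q_r^2\le(A_{i-1}^2-A_r^2)q_r^2\le\sum_{j=i}^r(A_{j-1}^2-A_j^2)q_j^2 ,$$

and the claim follows from (16). Thus,

$$|h(x)|\le A_0\sqrt{\beta_r/\beta_1}=(k+1)\sqrt{\beta_r/\beta_0}.$$

Now, $\beta_r=\binom{2k}{2s+1}\le(k/s)\binom{2k}{2s}$. Using $\binom{2i}i\ge4^i/(2\sqrt i)$, we also have

$$\frac{\binom{2k}{2s}}{\binom{2k}k}=\frac{\binom ks^2}{\binom{2s}s\binom{2k-2s}{k-s}}\le4^{1-k}\sqrt{sk}\,\binom ks^2 .$$

Consequently,

$$2^k|h(x)|\le2(k+1)\sqrt k\,(k/s)^{1/4}\binom ks. \tag{17}$$

*Lower bound at $k+1$.* At $x=k+1$, let $d_j=u_j-u_{j-1}$. Then $d_1=1$, and (14) gives $d_{j+1}=(1-2j/(k+j+1))\,d_j$. Hence, for $1\le j\le k$, we have $d_j>0$ and $d_j\ge1-j(j-1)/(k+2)$. In particular, $d_j\ge1/2$ for $j\le j_0=\lceil\sqrt k/2\rceil$. Also,

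$$h(k+1)=ru_r+(k+1-r)d_r .$$

Let $\rho=\max\{r,\sqrt k\}$. If $r<j_0$, then $\rho=\sqrt k$ and $h(k+1)\ge(k+1)/2$. If $r\ge j_0$, then $r\ge\rho/2$ and $u_r\ge\sqrt k/4$. In either case,

$$h(k+1)\ge\rho\sqrt k/8. \tag{18}$$

Finally, by (1), $(k+1)\binom ks\le2(k-s)\binom ks\le4\rho V(k,s)$. Combining this with (17) and (18) proves (13). ∎

## Appendix B: Proof of Lemma 5

For a polynomial $Q$ of degree at most $s$, let $D(Q)=\mathbf E[Q(W)Q(W-1)]$. We first diagonalize this quadratic form.

Write $Q(i-1)=\sum_{j\le s}g_jK'_j(i)$. Let $Z$ be uniform on $\{0,1\}^{n+1}$, and let $Z'$ be obtained from $Z$ by flipping its last bit. If $W$ is the weight of the first $n$ bits, then $\{|Z|,|Z'|\}=\{W,W+1\}$. The flip changes the sign of exactly $\binom n{j-1}$ of the characters that make up $K'_j$, and $\binom nj-\binom n{j-1}=B_j\theta_j$. Orthogonality of the characters therefore gives

$$D(Q)=\sum_{j\le s}g_j^2B_j\theta_j\ge(1-2\sigma)\sum_{j\le s}g_j^2B_j=(1-2\sigma)\,\frac{\mathbf EQ(W)^2+\mathbf EQ(W-1)^2}2. \tag{19}$$

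By the Cauchy–Schwarz inequality, $Q(i-1)^2\le G(i)D(Q)$. The assumption on $\lambda$ then implies

$$\lambda\,Q(w)Q(w-1)\le D(Q). \tag{20}$$

We seek nonnegative weights $\nu$ on $J$ such that $\sum_v\nu(v)P(v)=\mathbf EP(W)-\lambda P(w)$ whenever $\deg P\le t$. Adding the mass $\lambda$ at $w$ will then give $\mu_w$. By Farkas's lemma, such weights exist if

$$\mathbf EP(W)\ge\lambda P(w) \tag{21}$$

for every $P$ of degree at most $t$ that is nonnegative on $J$.

By (8), $\xi>2s$, so $|J|=\xi+1>t+1$. These polynomials therefore form a pointed polyhedral cone, and it suffices to check (21) on its extreme rays.

A polynomial on an extreme ray has $t$ distinct zeros in $J$, necessarily simple. Nonnegativity forces every maximal run of consecutive zeros that contains no endpoint of $J$ to have even length. Since $t$ is even, the runs at the two endpoints, which may be empty, have lengths of the same parity. Up to a positive factor, $P$ thus has one of the forms

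$$Q(x)Q(x-1),\ \ \deg Q=s,\qquad\text{or}\qquad\big(\xi^2-(n-2x)^2\big)Q(x)Q(x-1),\ \ \deg Q=s-1,$$

where $Q$ is monic and all its zeros are integers. In both cases, $Q(x)Q(x-1)\ge0$ at every integer $x$.

For the first form, (21) is (20). For the second form, $P(w)\le0$, so it suffices to prove that $\mathbf EP(W)\ge0$.

Let $Y=n-2W$. The numbers $\alpha_j$ increase for $j\le(n+1)/2$. Hence, for such $j$, (2) and the triangle inequality show that multiplication by $Y$ increases the $L^2(b)$ norm of a polynomial of degree less than $j$ by a factor of at most $2\alpha_j$. Applying this $q$ times to each of $Q(W)$ and $Q(W-1)$, and then using (19), we obtain

$$\mathbf E\big[Y^{2q}Q(W)Q(W-1)\big]\le\tfrac12\,\mathbf E\big[Y^{2q}\big(Q(W)^2+Q(W-1)^2\big)\big]\le\frac{(2\alpha_{s+q-1})^{2q}}{1-2\sigma}\,D(Q)\le\xi^{2q}D(Q).$$

The numbers $b(v)Q(v)Q(v-1)/D(Q)$ form a probability distribution. By Jensen's inequality for this distribution, $\mathbf E[Y^2Q(W)Q(W-1)]\le\xi^2D(Q)$. This is the required inequality $\mathbf EP(W)\ge0$. ∎

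## Appendix C: Proof of Lemma 6

Let $x=n-2v$, with $|x|\le\xi$, and omit the argument $v$ from $p_j$ and $\Phi_j$. Since $\alpha_{j+1}^2-\alpha_j^2=n-2j$, induction using (2) gives the analog of (16),

$$\sum_{i\le j}(n-2i)p_i^2=\big(\alpha_{j+1}p_j-xp_{j+1}/2\big)^2+\big(\alpha_{j+1}^2-x^2/4\big)p_{j+1}^2 .$$

In particular, $(\alpha_{j+1}^2-x^2/4)\,p_{j+1}^2\le n\Phi_j$.

Fix $0<\zeta<1/2-\sigma^*$. There is a constant $c>0$ such that, for large $n$, we have $\alpha_{j+1}^2-x^2/4\ge cn^2$ whenever $(\sigma^*+\zeta)n\le j+1\le n/2$. In this range,

$$\Phi_{j+1}\le\big(1+1/(cn)\big)\Phi_j .$$

For the remaining indices $j\ge s$, namely those with $j+1<(\sigma^*+\zeta)n$, we have $|x|\le3\alpha_{j+1}$ and $\alpha_j\le\alpha_{j+1}$. Then (2) gives

$$p_{j+1}^2\le(3|p_j|+|p_{j-1}|)^2\le10\,\Phi_j,$$

so $\Phi_{j+1}\le11\,\Phi_j$. There are $\zeta n+o(n)$ such indices.

Using $p_{n-j}^2=p_j^2$ and $\Phi_n=1/b(v)$, we conclude that

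$$\frac1{2b(v)}\le\Phi_{\lfloor n/2\rfloor}\le e^{1/c}\,11^{\zeta n+o(n)}\,\Phi_s ,$$

uniformly in $v$. Since $\zeta$ can be taken arbitrarily small, the lemma follows. ∎

## References

[1] J. von Neumann, "Various techniques used in connection with random digits," *Nat. Bur. Standards Appl. Math. Ser.*, vol. 12, 1951.

[2] P. Elias, "The efficient construction of an unbiased random sequence," *Ann. Math. Statist.*, vol. 43, 1972.

[3] Y. Peres, "Iterating von Neumann's procedure for extracting random bits," *Ann. Statist.*, vol. 20, 1992.

[4] M. Dichtl, "Bad and good ways of post-processing biased physical random numbers," in *Fast Software Encryption*, 2007.

[5] K. Suzuki and T. Iwata, "Bounds on fixed input/output length post-processing functions for biased physical random number generators," in *Selected Areas in Cryptography*, 2008.

[6] P. Lacharme, "Post-processing functions for a biased physical random number generator," in *Fast Software Encryption*, 2008.

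[7] P. Lacharme, "Analysis and construction of correctors," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[8] W. Zhang, "Analysis and construction of nonlinear correctors used in true random number generators," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[9] M. Grujić and I. Verbauwhede, "Optimizing linear correctors: A tight output min-entropy bound and selection technique," arXiv:2304.05306.

[10] M. Skorski, F.-J. Soto, and O. Günlü, "Exact bias of linear TRNG correctors – spectral approach," arXiv:2509.26393.

[11] C. R. Rao, "Factorial experiments derivable from combinatorial arrangements of arrays," *Suppl. J. Roy. Statist. Soc.*, vol. 9, 1947.

[12] I. Benjamini, O. Gurel-Gurevich, and R. Peled, "On $k$-wise independent distributions and Boolean functions," arXiv:1201.3261.

[13] R. Peled, A. Yadin, and A. Yehudayoff, "The maximal probability that $k$-wise independent bits are all 1," *Random Structures Algorithms*, vol. 38, 2011.

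[14] L. Babai, "On Lovász' lattice reduction and the nearest lattice point problem," *Combinatorica*, vol. 6, 1986.

[15] B. Chor, O. Goldreich, J. Håstad, J. Friedman, S. Rudich, and R. Smolensky, "The bit extraction problem or $t$-resilient functions," in *Proc. FOCS*, 1985.

[16] J. Friedman, "On the bit extraction problem," in *Proc. FOCS*, 1992.

[17] J. Bierbrauer, K. Gopalakrishnan, and D. R. Stinson, "Orthogonal arrays, resilient functions, error-correcting codes, and linear programming bounds," *SIAM J. Discrete Math.*, vol. 9, 1996.

[18] R. J. McEliece, E. R. Rodemich, H. Rumsey, and L. R. Welch, "New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities," *IEEE Trans. Inf. Theory*, vol. 23, 1977.

[19] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes*. North-Holland, 1977.

[20] J. Kahn, N. Linial, and A. Samorodnitsky, "Inclusion-exclusion: Exact and approximate," *Combinatorica*, vol. 16, 1996.

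[21] H. Buhrman, R. Cleve, R. de Wolf, and C. Zalka, "Bounds for small-error and zero-error quantum algorithms," in *Proc. FOCS*, 1999.

[22] A. Bogdanov, N. S. Mande, J. Thaler, and C. Williamson, "Approximate degree, secret sharing, and concentration phenomena," arXiv:1906.00326.

[23] T. M. Cover, "Enumerative source encoding," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[24] A. Prékopa, "Boole–Bonferroni inequalities and linear programming," *Oper. Res.*, vol. 36, 1988.

[25] J. Dombrowski and G. H. Fricke, "The absolute continuity of phase operators," *Trans. Amer. Math. Soc.*, vol. 213, 1975.

[26] A. Máté and P. Nevai, "Orthogonal polynomials and absolutely continuous measures," in *Approximation Theory IV*. Academic Press, 1983.
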